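\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nn}[1]{[\![#1]\!]}

\begin{document}

\title[The ionic VPB system with large rough data]
{Global well-posedness of the ionic Vlasov-Poisson-Boltzmann system in a 3D periodic box for large rough data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
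We study the hard-sphere ionic Vlasov-Poisson-Boltzmann system on $\T^3$ for initial data which are merely measurable and bounded by a Gaussian. Every such datum has a unique local solution. If the datum is close to its own spatial average in $H^{-1}$, the solution is global and converges exponentially to a Maxwellian in a weighted $L^\infty$ norm. No derivative of the datum is needed, and its amplitude and relative entropy may be arbitrarily large. Uniqueness follows from an $H^1$ estimate for the adjoint linearized equation with rough coefficients. Global existence rests on a non-concentration estimate for the characteristics of a field which need not be Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}

The ionic Vlasov-Poisson-Boltzmann system governs a dilute gas of colliding ions in a background of thermalized electrons. Li and Wang \cite{LW} solved it globally on $\T^3=\R^3/\mathbb{Z}^3$ for perturbations of a Maxwellian that are small in a Sobolev norm of order at least four. In this article we remove all regularity assumptions on the datum and the assumption that it is near a Maxwellian. The only smallness left concerns the spatial inhomogeneity, and it is measured in a negative Sobolev norm.

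\subsection{Background and models}
On the time scale of the ions, the electron density follows the Maxwell-Boltzmann law $e^\phi$, where $\phi$ is the electric potential; see \cite{BGNS}. The ion distribution $F(t,x,v)\ge0$, with $x\in\T^3$ and $v\in\R^3$, then solves
\begin{equation}\label{ivpb}
\left\{\begin{aligned}
&\partial_tF+v\cdot\nabla_xF+E\cdot\nabla_vF=Q(F,F),\\
&E=-\nabla\phi,\qquad \Delta\phi=e^\phi-\rho,\qquad \rho=\int_{\R^3}F\,dv,\\
&F|_{t=0}=F_0.
\end{aligned}\right.
\end{equation}
The hard-sphere collision operator is $Q(F,F)=Q^+(F,F)-\nu(F)F$, where
\[
Q^+(f,g)(v)=\iint_{\R^3\times\Sp}|(v-u)\cdot\omega|f(u')g(v')\,d\omega du,\qquad
\nu(f)(v)=2\pi\int_{\R^3}|v-u|f(u)\,du,
\]
and $v'=v-[(v-u)\cdot\omega]\omega$, $u'=u+[(v-u)\cdot\omega]\omega$. As in \cite{LW}, the total mass is one. The other conserved quantities are the momentum and the energy,
\begin{equation}\label{invariants}
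\iint vF\,dxdv,\qquad \iint|v|^2F\,dxdv+\int(|\nabla\phi|^2+2\phi e^\phi)\,dx.
\end{equation}
Exactly one Maxwellian $\mu=(2\pi\theta)^{-3/2}e^{-|v-U|^2/2\theta}$, with potential $\phi=0$, has the same values of \eqref{invariants} as $F_0$. We call it the Maxwellian associated with $F_0$.

\subsection{Relevant literature}
Without collisions, the ionic model has global weak solutions \cite{Bouchut} and is globally well posed on the torus \cite{GPI}. With collisions, decay near a Maxwellian in $\R^3$ was obtained in \cite{LYZ}, the periodic problem was solved in \cite{LW}, and the Euler-Poisson limit was studied in \cite{LW2,YZW}. These collisional results concern smooth solutions.

For the Vlasov-Poisson-Boltzmann system with the linear Poisson equation, the theory near Maxwellians starts with Guo \cite{Guo02}. The regularity has since been lowered, for instance in \cite{CDL,DD} for non-cutoff kernels, and by Cao-Kim-Lee \cite{CKL} in a weighted $L^\infty$ framework. The well-posedness theory of \cite{CKL} needs a velocity gradient of the datum in $L^3$, and this assumption is still present in the recent work \cite{CJ}. The closest large-amplitude result is due to Jiang-Wang-Xiong \cite{JWX}. They treat the two-species system for nearly neutral $W^{1,\infty}$ data with small relative entropy and small $L^1_xL^\infty_v$ perturbation. For the collisionless Vlasov-Poisson system, Loeper \cite{Loeper} proved that a bounded density suffices for uniqueness. We know of no earlier uniqueness theorem without derivatives in the presence of Boltzmann collisions.

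For the Boltzmann equation without a field, Guo's $L^2$-$L^\infty$ method \cite{Guo10} was extended to large amplitudes in \cite{DHWY,DW}, under smallness of the relative entropy or of an integral norm. Data close to a spatially homogeneous state in a strong norm are treated in \cite{AEP,GMM,GL}. For general data, \cite{HJKLP} proves uniqueness and relaxation conditionally on an a priori bound.

\subsection{Notations}
We write $\jb v=(1+|v|^2)^{1/2}$, $B_R=\{|v|\le R\}$ and $\cT_E=\partial_t+v\cdot\nabla_x+E\cdot\nabla_v$. For a function of $(x,v)$, $\nabla$ is the gradient in both variables. The plain norm $\|\cdot\|$ is the $L^2$ norm. Suprema over $(x,v)$ are essential suprema. Given $\alpha>0$, set $w=w_\alpha=\jb v^3e^{\alpha|v|^2}$ and
\[
\|f\|_w=\sup w|f|,\qquad |f|_Y=\|\jb ve^{\alpha|v|^2}f\|_{L^2(\R^3_v)},\qquad \|f\|_Y=\sup_x|f(x,\cdot)|_Y.
\]
Let $L^\infty_w$ be the space with norm $\|\cdot\|_w$. Note that $|f|_Y\le C\|f\|_w$ and $|\nu(f)|\le C\jb v|f|_Y$.

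A \emph{bounded solution} on $[0,T]$ is a distributional solution of \eqref{ivpb} of unit mass, weakly-$*$ continuous in time, such that $0\le F\le Ke^{-\alpha|v|^2}$ for some $K,\alpha>0$. It is \emph{global} if it is a bounded solution on every $[0,T]$. The data we consider satisfy
\begin{equation}\label{data}
0\le F_0(x,v)\le Me^{-\alpha_0|v|^2},\qquad \iint F_0\,dxdv=1.
\end{equation}
Their spatial average is $\overline{F}_0(v)=\int_{\T^3}F_0(x,v)\,dx$.

\subsection{Main results}
\begin{theorem}\label{Thm1}
For any $M,\alpha_0>0$ there are $\varepsilon,\alpha,\kappa,C>0$ with the following property. If $F_0$ satisfies \eqref{data} and
\begin{equation}\label{small}
\|F_0-\overline{F}_0\|_{H^{-1}(\T^3\times\R^3)}\le\varepsilon,
\end{equation}
then \eqref{ivpb} has a unique global bounded solution. It conserves the quantities \eqref{invariants} and satisfies
\[
\|e^{\alpha|v|^2}(F(t)-\mu)\|_{L^\infty(\T^3\times\R^3)}+\|\phi(t)\|_{W^{1,\infty}(\T^3)}\le Ce^{-\kappa t},\qquad t\ge0,
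\]
where $\mu$ is the Maxwellian associated with $F_0$.
\end{theorem}

The local theory needs no smallness.

\begin{theorem}\label{Thm2}
Every $F_0$ satisfying \eqref{data} has a bounded solution on some interval $[0,\tau]$, with $\tau=\tau(M,\alpha_0)>0$. Two bounded solutions on $[0,T]$ with the same datum coincide. If the derivatives of $F_0$ up to order $\ell$ are bounded by a Gaussian, then so are the $(x,v)$-derivatives of the solution up to order $\ell$, uniformly on $[0,T]$. For $\ell\ge2$ the solution is classical.
\end{theorem}

\begin{remark}\rm
Theorem \ref{Thm1} applies in particular to the following data.
\begin{enumerate}
\item The data $F_0=\mu+\sqrt\mu f_0$ of \cite[Theorem 1.1]{LW}, since $H^4(\T^3\times\R^3)\subset L^\infty$. By Theorem \ref{Thm2}, our solution is then the one constructed there.
\item Data satisfying \eqref{data} with any $M$ and with small relative entropy, or merely close in $L^1$ to some function of $v$ alone. They may be discontinuous and contain vacuum.
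\item The data $F_0(nx,v)$, for an \emph{arbitrary} $F_0$ satisfying \eqref{data} and all integers $n\ge n_0(M,\alpha_0)$. Indeed, the norm in \eqref{small} is at most $\|F_0\|/n$, while the entropy and the $L^p$ norms of $F_0(nx,v)-\overline F_0$ do not depend on $n$.
\end{enumerate}
\end{remark}

\begin{remark}\rm
We do not remove \eqref{small}. Global existence of bounded solutions for all data is, to our knowledge, open even without a field. The constants in Theorem \ref{Thm1} come from a compactness argument and are not explicit. We treat only hard spheres and Gaussian tails, and we do not study the decay of derivatives.
\end{remark}

\subsection{Key points of the proof}
\subsubsection{Uniqueness without derivatives}
The equation for the difference of two solutions contains $(E_1-E_2)\cdot\nabla_vF_2$, which is not a function. In the spirit of \cite{Loeper} we estimate the difference in $H^{-1}$. By duality, we need an $H^1$ bound for the adjoint linearized equation, whose coefficients are only bounded. Velocity averaging gives half a derivative to these coefficients, and integration along characteristics gives another half. No regularity is left to spare, so we need the full gain of $1/2$ in the presence of a force. We obtain it by adapting the commutator method of Jabin-Lin-Tadmor \cite{JLT} and Ars\'enio-Lerner \cite{AL}. After mollification at frequency $N$, the remaining losses are logarithmic, and the weight $e^{-\lambda t}$ with $\lambda\sim\log N$ absorbs them.

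\subsubsection{Non-concentration of characteristics}
The $L^2$-$L^\infty$ method changes variables from $v$ to the position along a backward characteristic. This is usually justified by a bound on $\nabla E$ in $L^\infty$, which bounded densities do not provide. We show that smallness of $\nabla E$ in $L^5$ justifies it outside a small set of velocities. The proof combines a stopping time with the maximal function inequality used for flows by Crippa-De Lellis \cite{CrDL}.

\subsubsection{From weak to uniform closeness}
Under \eqref{small}, the gain term is close to that of a homogeneous solution at most points $(t,x)$, by compactness properties going back to Lions \cite{Lions}. Non-concentration turns this into a bound on $|F(t,x,\cdot)|_Y$ at almost every point. As in Duan-Wang \cite{DW}, such a bound makes the weighted $L^\infty$ estimate linear. Meanwhile the loss term damps the rough part of the datum, so the solution eventually enters a small $L^\infty_w$ neighborhood of its Maxwellian.

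\subsection{Outline of the article}
Section \ref{sec-pre} collects estimates on the collision operator. Section \ref{sec-field} treats the Poisson-Poincar\'e equation and the characteristics. Theorem \ref{Thm2} is proved in Section \ref{sec-local}. Section \ref{sec-near} studies solutions near a Maxwellian, and Section \ref{sec-global} proves Theorem \ref{Thm1}.

\section{Preliminaries}\label{sec-pre}

We use two classical representations. The first is
\begin{equation}\label{sigma}
\int_{\Sp}|(v-u)\cdot\omega|\,h(v')\,d\omega=\frac{|v-u|}2\int_{\Sp}h\Big(\frac{v+u}2+\frac{|v-u|}2\sigma\Big)d\sigma.
\end{equation}
Since $u'=v+u-v'$, it shows that $Q^+(f,g)=Q^+(g,f)$. The second is Carleman's formula, in which $v'=v+y$, $u'=v+z$ and $u=v+y+z$:
\begin{equation}\label{carleman}
Q^+(f,g)(v)=2\int_{\R^3}\frac{g(v+y)}{|y|}\int_{y^\perp}f(v+z)\,dz\,dy.
\end{equation}

\begin{lemma}\label{lem-Q}
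For $f,g\in L^\infty_w(\R^3)$,
\begin{equation}\label{Qbound}
w|Q^+(f,g)|\le C\jb v^{-1/2}\big(\|f\|_w|g|_Y+|f|_Y\|g\|_w\big),\qquad |Q^+(f,g)|\le C\|f\|_w|g|_Y.
\end{equation}
Moreover $Q^+(f,g)$ is continuous. If $f_n\to f$ and $g_n\to g$ weakly-$*$ in $L^\infty_w$, then $Q^+(f_n,g_n)\to Q^+(f,g)$ and $\nu(f_n)\to\nu(f)$ locally uniformly.
\end{lemma}

\begin{proof}
Conservation of energy in a collision gives
\[
w(v)\le C\big(w(u')e^{\alpha|v'|^2}+w(v')e^{\alpha|u'|^2}\big)e^{-\alpha|u|^2}.
\]
The integral of $e^{-\alpha|u|^2}$ over any plane is at most $\pi/\alpha$. By \eqref{carleman}, the first summand therefore contributes at most
\[
C\|f\|_w\int\frac{e^{\alpha|v'|^2}|g(v')|}{|v-v'|}dv'
\le C\|f\|_w|g|_Y\Big(\int\frac{dv'}{|v-v'|^2\jb{v'}^2}\Big)^{1/2}\le C\jb v^{-1/2}\|f\|_w|g|_Y.
\]
The second summand is symmetric. The other bound in \eqref{Qbound} follows in the same way from \eqref{carleman}.

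Put $A_vf(\omega)=\int_0^\infty f(v+r\omega)r\,dr$. Then \eqref{carleman} reads
$Q^+(f,g)(v)=2\int_{\Sp}(A_vg)\,\mathcal F(A_vf)\,d\omega$, where $\mathcal F$ is integration over the great circle $\omega^\perp\cap\Sp$. On spherical harmonics of degree $l$, $\mathcal F$ is multiplication by $2\pi P_l(0)$, with $P_l$ the Legendre polynomial. These numbers tend to zero, so $\mathcal F$ is compact on $L^2(\Sp)$. If $v_n\to v$, then $A_{v_n}f_n$ is bounded in $L^\infty(\Sp)$. Testing against continuous functions shows that it converges weakly to $A_vf$, and likewise for $g_n$. Hence $Q^+(f_n,g_n)(v_n)\to Q^+(f,g)(v)$, which proves both claims about $Q^+$. The claim about $\nu$ is immediate.
\end{proof}

For a Maxwellian $\mu$ with $\alpha<1/(2\theta)$, let $\cK g=2Q^+(\mu,g)-\mu\nu(g)$. The first bound in \eqref{Qbound} for large $v$, and the second for bounded $v$, give
\begin{equation}\label{Kbound}
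w|\cK g|\le C\jb v^{-1/2}\|g\|_w,\qquad \|\cK g\|_w\le\eta\|g\|_w+C_\eta|g|_Y\quad\text{for every }\eta>0.
\end{equation}
The linearized operator $\cL=\nu(\mu)-\cK$ is symmetric in $L^2(\mu^{-1}dv)$. Let $\mathbf P$ be the orthogonal projection onto its kernel, which is spanned by $\mu$, $v\mu$ and $|v|^2\mu$. We recall the classical estimate (see \cite{Guo02})
\begin{equation}\label{gap}
\jb{\cL g,g}_{L^2(\mu^{-1})}\ge c\|(\mathbf I-\mathbf P)g\|^2_{L^2(\mu^{-1})}.
\end{equation}

\begin{lemma}\label{lem-compact}
Let $I$ be a bounded interval and let $f_n$ be bounded in $L^\infty(I;L^\infty_w)$. Suppose that $(\partial_t+v\cdot\nabla_x)f_n=a_n+\nabla_v\cdot b_n$, with $a_n,b_n$ bounded in $L^\infty_{\rm loc}$. Then, along a subsequence, $f_n\to f$ weakly-$*$, and $f_n(t,x,\cdot)\to f(t,x,\cdot)$ weakly-$*$ in $L^\infty_w(\R^3)$ for almost every $(t,x)$. Consequently the velocity moments of $f_n$ converge in $L^5(I\times\T^3)$. For every $R$, the functions $\nu(f_n)$, $Q^+(f_n,f_n)$ and $\cK f_n$ converge in $L^5(I\times\T^3;L^\infty(B_R))$.
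\end{lemma}

\begin{proof}
The averaging lemma \cite{DLM} states that, under these assumptions, $\int f_n\zeta\,dv$ is relatively compact in $L^2_{\rm loc}$ for each $\zeta\in C_c^\infty(\R^3)$. A diagonal argument over a countable dense family of $\zeta$ gives the convergence almost everywhere. The rest follows from Lemma \ref{lem-Q} and dominated convergence.
\end{proof}

\section{Estimates of the Poisson-Poincar\'e equation and of the characteristics}\label{sec-field}

\subsection{The potential}
For $\rho\in L^\infty(\T^3)$, nonnegative and of unit mass, the equation $\Delta\phi=e^\phi-\rho$ has a unique solution $\phi\in H^2(\T^3)$; see \cite{GPI} and \cite[Theorem 3.1]{LW}.

\begin{lemma}\label{lem-ell}
If $0\le\rho\le K$ and $\int\rho\,dx=1$, then $\|\phi\|_{W^{2,5}}\le C$ and
\begin{equation}\label{loglip}
|E(x)-E(y)|\le C|x-y|\log(e+|x-y|^{-1}).
\end{equation}
For two such densities and $p\in\{2,5\}$,
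\begin{equation}\label{stab}
\|\phi_1-\phi_2\|_{W^{1,p}}\le C\|\rho_1-\rho_2\|_{W^{-1,p}},\qquad
\|\phi_1-\phi_2\|_{W^{2,5}}\le C\|\rho_1-\rho_2\|_{L^5}.
\end{equation}
The constants depend only on $K$.
\end{lemma}

\begin{proof}
Testing the equation with $(\phi-\log K)_+$ gives $e^\phi\le K$, hence $|\Delta\phi|\le K$. Since $\int e^\phi dx=1$, the function $\phi$ vanishes somewhere. The first two claims are now standard estimates for the Laplacian. Next, $(c(x)-\Delta)(\phi_1-\phi_2)=\rho_1-\rho_2$, where $c$ lies between $e^{\phi_1}$ and $e^{\phi_2}$, so $C^{-1}\le c\le C$. The energy estimate gives the case $p=2$. The other bounds follow from $H^1\subset L^5$ and the $L^5$ theory of $1-\Delta$.
\end{proof}

Let $F$ be a bounded solution and $j=\int vF\,dv$. Since $\partial_t\rho=-\nabla\cdot j$, and $\rho=1$ has potential zero, \eqref{stab} yields
\begin{equation}\label{field}
\|\phi\|_{W^{1,\infty}}+\|\nabla E\|_{L^5}\le C\|\rho-1\|_{L^5},\qquad
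\|\partial_t\phi\|_{L^\infty}\le C\|\partial_t\phi\|_{W^{1,5}}\le C\inf_{U\in\R^3}\|j-U\|_{L^5}.
\end{equation}
This regularity justifies the identities
\[
\int\rho E\,dx=\int(\Delta\phi-e^\phi)\nabla\phi\,dx=0,\qquad
\int j\cdot E\,dx=-\jb{\partial_t\rho,\phi}=-\frac d{dt}\int\Big(\frac12|\nabla\phi|^2+\phi e^\phi\Big)dx.
\]
Thus every bounded solution conserves \eqref{invariants}.

\subsection{The characteristics}
By \eqref{loglip}, the equations $\dot X=V$, $\dot V=E(s,X)$ have a unique solution $Z(s)=(X,V)(s;t,x,v)$ with $Z(t)=(x,v)$. The flow is continuous and preserves Lebesgue measure. Since $E$ has Sobolev regularity, bounded distributional solutions of the transport equations below are given by Duhamel's formula along this flow \cite{DL}. The quantity $\frac12|V|^2+\phi(s,X)$ changes at a rate of at most $\|\partial_t\phi\|_{L^\infty}$. Hence, for $s,t$ in an interval $I$,
\begin{equation}\label{weight}
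w(v)\le e^{C\Phi}\,w(V(s)),\qquad
\Phi=\sup_I\|\phi\|_{L^\infty}+\int_I\big(\|E\|_{L^\infty}+\|\partial_t\phi\|_{L^\infty}\big)dt,
\end{equation}
where $C$ depends only on $\alpha$.

\begin{lemma}\label{lem-flow}
Let $E$ be a field on $[0,T]\times\T^3$ with $|E|\le1$ that satisfies \eqref{loglip}. For every bounded Borel function $S\ge0$ on $[0,T]\times\T^3$ and every $(t,x)$,
\[
\int_{B_R}\int_0^tS(s,X(s;t,x,v))\,ds\,dv\le C_{R,T}\big(\|S\|_{L^5_{t,x}}+\|\nabla E\|_{L^5_{t,x}}\sup S\big).
\]
\end{lemma}

\begin{proof}
Assume first that $E$ is smooth in $x$, with bounded gradient. Let $\gamma$ be a suitable multiple of the Hardy-Littlewood maximal function of $|\nabla E|$ in $x$. Then $\gamma$ is bounded, $\|\gamma\|_{L^5}\le C\|\nabla E\|_{L^5}$, and
\[
|E(s,y)-E(s,\tilde y)|\le(\gamma(s,y)+\gamma(s,\tilde y))|y-\tilde y|.
\]
Write $X_\tau(v)=X(t-\tau;t,x,v)$, lifted to $\R^3$, and define
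\[
J(\tau,v)=\int_0^\tau\sigma\gamma(t-\sigma,X_\sigma(v))\,d\sigma,\qquad \mathcal G_\tau=\{v\in B_R:J(\tau,v)\le1/8\}.
\]
Let $v,\tilde v\in\mathcal G_\tau$ and $D(\sigma)=(X_\sigma(v)-X_\sigma(\tilde v))/\sigma$. From
$X_\sigma=x-\sigma v+\int_0^\sigma(\sigma-\sigma')E(t-\sigma',X_{\sigma'})d\sigma'$ we get
\[
|D(\sigma)+v-\tilde v|\le\big(J(\tau,v)+J(\tau,\tilde v)\big)\sup_{(0,\tau]}|D|\le\frac14\sup_{(0,\tau]}|D|,\qquad0<\sigma\le\tau.
\]
Therefore $\sup|D|\le\frac43|v-\tilde v|$, and then $|X_\tau(v)-X_\tau(\tilde v)|\ge\frac23\tau|v-\tilde v|$. The image of Lebesgue measure on $\mathcal G_\tau$ under $X_\tau$ thus has density at most $C\tau^{-3}$, and it is supported in a ball of bounded radius. By H\"older's inequality,
\begin{equation}\label{good}
\int_0^t\int_{\mathcal G_\tau}S(t-\tau,X_\tau(v))\,dv\,d\tau\le C\int_0^t\tau^{-3/5}\|S(t-\tau)\|_{L^5}d\tau\le C\|S\|_{L^5_{t,x}}.
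\end{equation}
Since $J$ is continuous and nondecreasing in $\tau$, we may apply \eqref{good} to $\gamma$ and obtain
\[
\frac18|B_R\setminus\mathcal G_t|\le\int_{B_R}\min\Big\{J(t,v),\frac18\Big\}dv
=\int_0^t\tau\int_{\mathcal G_\tau}\gamma(t-\tau,X_\tau(v))\,dv\,d\tau\le C\|\nabla E\|_{L^5_{t,x}}.
\]
As $\mathcal G_t\subset\mathcal G_\tau$, these two bounds prove the lemma for smooth fields.

In general, mollify $E$. The flows converge uniformly by \eqref{loglip}, so the estimate holds for continuous $S$. Its left side is the integral of $S$ against a finite Borel measure. Approximating $S$ in $L^5$ of the sum of this measure and Lebesgue measure completes the proof.
\end{proof}

\begin{lemma}\label{lem-compare}
Let $E_n$ be fields on $[0,T]\times\T^3$ satisfying \eqref{loglip}, with $\|E_n\|_{L^\infty_{t,x}}+\|\nabla E_n\|_{L^5_{t,x}}\to0$. Let $g_n(t,x,v)$ and $g_*(t,v)$ be uniformly bounded in $L^\infty_w$, with
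\[
(\cT_{E_n}+\nu_n)g_n=S_n,\qquad(\partial_t+\nu_*)g_*=S_*,\qquad\nu_n\ge0,\quad\nu_*\ge\nu_0>0.
\]
Suppose that $\nu_*(t,v)$ and $S_*(t,v)$ are locally bounded and continuous in $v$. Suppose also that, for each $R$, the functions
$\sigma_n(t,x)=\sup_{B_{R+1}}(|\nu_n-\nu_*|+|S_n-S_*|)$ are uniformly bounded and tend to zero in $L^5$. Then, uniformly for $t\in[0,T]$,
\[
\|g_n(t)-g_*(t)\|_Y\le Ce^{-\nu_0t}\big(\|g_n(0)\|_w+\|g_*(0)\|_w\big)+o(1),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Along the characteristics, $V(s)-v\to0$ uniformly. We compare the two Duhamel formulas, using $|e^{-a}-e^{-a'}|\le|a-a'|$ for $a,a'\ge0$ and the continuity of $\nu_*$ and $S_*$. For $v\in B_R$ and large $n$, this gives
\[
|g_n-g_*|(t,x,v)\le\frac{2e^{-\nu_0t}}{w(v)}\big(\|g_n(0)\|_w+\|g_*(0)\|_w\big)+C'\int_0^t\sigma_n(s,X(s))\,ds+o(1),
\]
with $C'$ independent of $n$. By Lemma \ref{lem-flow}, the integral tends to zero in $L^1(B_R)$, uniformly in $(t,x)$. Being bounded, it also tends to zero in $L^2(B_R)$. The region $|v|>R$ contributes $O(R^{-1/2})$ to the $Y$ norm, uniformly in $n$. Let $n\to\infty$ and then $R\to\infty$.
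\end{proof}

\section{Local-in-time well-posedness}\label{sec-local}

\subsection{Existence}
\begin{proposition}\label{prop-local}
Given $\alpha,K>0$, there are $\tau,K'>0$ such that every $F_0\ge0$ of unit mass with $\|F_0\|_w\le K$ has a bounded solution on $[0,\tau]$ with $\|F(t)\|_w\le K'$. If the derivatives of $F_0$ up to order $\ell$ are bounded by a Gaussian, the same holds for $F$ on $[0,\tau]$.
\end{proposition}

\begin{proof}
For $\delta>0$, put $F^\delta=F_0$ for $t\le0$ and $\check F(t)=F^\delta(t-\delta)$. On successive intervals of length $\delta$, solve the linear equation
\begin{equation}\label{scheme}
(\cT_{E^\delta}+\nu(\check F))F^\delta=Q^+(\check F,\check F),
\end{equation}
where $E^\delta=-\nabla\phi^\delta$ is generated by the density of $\check F$, divided by its mass. Clearly $F^\delta\ge0$.

Suppose that up to time $t-\delta$ the mass is at least $1/2$ and $\|F^\delta\|_w\le K'$. Integrating \eqref{scheme} in $v$ bounds the time derivative of the normalized density in $W^{-1,5}$. By Lemma \ref{lem-ell}, $\|E^\delta\|_{L^\infty}+\|\partial_t\phi^\delta\|_{L^\infty}\le C(K')$ up to time $t$. Hence $\Phi\le C(K)+C(K')t$ in \eqref{weight}, and \eqref{Qbound} gives
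\[
\|F^\delta(t)\|_w\le e^{C(K)+C(K')t}(K+CK'^2t).
\]
The mass at time $t$ is at least $1-C(K')t$. Take $K'=2Ke^{C(K)}$ and then $\tau$ small. Both bounds propagate to $[0,\tau]$. By Lemma \ref{lem-compact}, the velocity averages of $F^\delta$ and $\check F$ converge strongly to the same limits along a sequence $\delta\to0$. Together with \eqref{stab}, this allows us to pass to the limit in \eqref{scheme}.

For the last claim, choose small exponents $\alpha>\alpha_1>\dots>\alpha_\ell>0$. Let $n_k(t)$ be the supremum of $\|\nabla^kF^\delta\|_{w_{\alpha_k}}$ up to time $t$. Elliptic regularity gives $\|\nabla E^\delta\|_{L^\infty}\le C\log(e+n_1)$. It also gives $\|\nabla^kE^\delta\|_{L^\infty}\le C(1+n_k)$ once $n_1,\dots,n_{k-1}$ are bounded. Now differentiate \eqref{scheme}. Leibniz's rule applies to $Q^+$ and $\nu$ by translation invariance. The gain terms are controlled by \eqref{Qbound}. When $\nu$ is differentiated, its growth in $v$ is absorbed by the stronger weight on the other factor. We obtain, successively for $k=2,\dots,\ell$,
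\[
n_1(t)\le C+C\int_0^tn_1\log(e+n_1)\,ds,\qquad n_k(t)\le C+C\int_0^t(1+n_k)\,ds.
\]
So all $n_k$ are bounded on $[0,\tau]$, uniformly in $\delta$.
\end{proof}

\subsection{An averaging estimate with a Lipschitz force}
Let $I$ be an interval $(0,t_1)$ with $t_1\le1$, and let $\lambda\ge1$. We set
\[
\nn g=\|e^{-\lambda t}g\|,\qquad\nn g_{1/2}=\nn{\jb{D_x}^{1/2}g},\qquad\nn g_{H^1_v}=\nn{\jb{D_v}g},
\]
where the $L^2$ norm is taken over $t\in I$ and all the other variables. The Fourier variables dual to $(x,v)$ are $(\xi,\eta)$. For $L=1,2,4,\dots$, let $P_L$ be the Fourier projection in $v$ onto $L\le\jb\eta<2L$.

\begin{lemma}\label{lem-avg}
There are absolute constants $C_*,C$ with the following property. Let $E(t,x)$ be bounded with $|\nabla E|\le\Lambda$, let $\cA(t,x)$ be a matrix with $|\cA|\le2(1+\Lambda)$, and let $\lambda\ge C_*(1+\Lambda)$. Suppose that a vector-valued function $g\in C(\bar I;L^2)$ solves
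\[
(\cT_E+\cA)g=S+\nabla_x\cdot W,\qquad S,W,\nabla_xW\in L^2.
\]
Then
\begin{equation}\label{avg}
\lambda\nn g^2+\sup_LL^{-1}\nn{P_Lg}_{1/2}^2\le C\Big\{\|g(0)\|^2+\nn g\nn S+\Big(\sum_LL^{1/2}\nn{P_LW}_{1/2}\Big)^2\Big\}.
\end{equation}
In particular,
\begin{equation}\label{avg2}
\nn{\jb{D_v}^{-1}g}_{1/2}^2\le C\big(\|g(0)\|^2+\nn g\nn{\cT_Eg}\big).
\end{equation}
\end{lemma}

\begin{proof}
Fix $L$ and consider the Fourier multiplier
\[
q=2+\frac{\xi\cdot\eta}{r\varrho},\qquad r=(L^2+|\eta|^2)^{1/2},\quad\varrho=(r^2+|\xi|^2)^{1/2}.
\]
Then $1\le q\le3$, and
\[
\xi\cdot\nabla_\eta q=\frac{|\xi|^2}{r\varrho}-\frac{(\xi\cdot\eta)^2}{r^3\varrho}-\frac{(\xi\cdot\eta)^2}{r\varrho^3}
\ge\frac{L^2|\xi|^2}{r^3\varrho}-1\ge\frac{\jb\xi}{27L}\mathbf 1_{\jb\eta<2L}-2.
\]
Since $v\cdot\nabla_x$ becomes $-\xi\cdot\nabla_\eta$ in Fourier variables, we have
\begin{equation}\label{morawetz}
\frac d{dt}\jb{qg,g}+\jb{(\xi\cdot\nabla_\eta q)g,g}=-\jb{[q,E\cdot\nabla_v]g,g}+2\operatorname{Re}\jb{qg,\cT_Eg}.
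\end{equation}
For fixed $\eta$, the operator $E\cdot\nabla_v$ is multiplication by $iE(x)\cdot\eta$. The operator $q-2$ is convolution in $x$ with $-i(\eta/r)\cdot r^3(\nabla\mathcal B)(ry)$, in the principal value sense. Here $\mathcal B$ is the kernel of $(1-\Delta)^{-1/2}$ on $\R^3$, so $|\nabla\mathcal B(y)|\le C|y|^{-3}e^{-|y|/2}$. The commutator therefore has norm at most
\[
\Lambda|\eta|\int_{\R^3}|y|\,r^3|\nabla\mathcal B(ry)|\,dy\le C\Lambda|\eta|/r\le C\Lambda.
\]
Multiply \eqref{morawetz} by $e^{-2\lambda t}$ and integrate. The term at the final time has a good sign. For large $C_*$ we get
\[
\lambda\nn g^2+L^{-1}\nn{P_Lg}_{1/2}^2\le C\|g(0)\|^2+C\Big|\int_Ie^{-2\lambda t}\jb{qg,S+\nabla_x\cdot W}\,dt\Big|.
\]
This computation is valid when $g(0)$ and $\cT_Eg$ are test functions, and the inequality extends by density. It shows first that the supremum in \eqref{avg} is finite. Since $q$ commutes with each $P_{L'}$, the last integral is at most
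\[
3\nn g\nn S+3\sum_{L'}\nn{P_{L'}g}_{1/2}\nn{P_{L'}W}_{1/2}.
\]
Taking the supremum over $L$ and using Young's inequality gives \eqref{avg}. For \eqref{avg2}, take $\cA=W=0$ and use $\sum_LL^{-2}L<\infty$.
\end{proof}

\subsection{The adjoint equation}
Let $F_1,F_2$ be bounded solutions on $[0,t_0]$. Choose $b,K>0$ such that
\[
0\le F_i\le Km^3,\qquad m(v)=e^{-10b|v|^2}.
\]
Until the end of this section, constants depend only on $b$ and $K$ unless indicated. Put $\Gamma_i=m^{-2}F_i$. Then $|\Gamma_i|+|\cT_{E_i}\Gamma_i|\le C\jb vm$.

Let $k$ be a real, even Schwartz function on $\R^6$ whose Fourier transform equals one on the unit ball and vanishes outside the ball of radius two. For $N\ge2$, let $\Pi_N$ be convolution in $(x,v)$ with $k_N=N^6k(N\cdot)$. Set $\Gamma_i^N=\Pi_N\Gamma_i$, $E_i^N=\Pi_NE_i$ and $\cT_i=\cT_{E_i^N}$. By \eqref{loglip},
\begin{equation}\label{EN}
|E_i^N|\le C,\qquad|\nabla E_i^N|+N|E_i-E_i^N|\le C\log N.
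\end{equation}
The difference $\cT_i\Gamma_i^N-\Pi_N\cT_{E_i}\Gamma_i$ equals
\[
\iint\big[(v-\tilde v)\cdot\nabla_xk_N+(E_i^N(x)-E_i(\tilde x))\cdot\nabla_vk_N\big](x-\tilde x,v-\tilde v)\,\Gamma_i(\tilde x,\tilde v)\,d\tilde xd\tilde v.
\]
Hence
\begin{equation}\label{GN}
|\Gamma_i^N|\le C\jb v^{-2},\qquad|\nabla\Gamma_i^N|\le CN,\qquad|\cT_i\Gamma_i^N|\le C\jb v^{-2}\log N.
\end{equation}
Take $\lambda=C_0\log N$, with $C_0\ge1$ so large that Lemma \ref{lem-avg} applies to both fields $E_i^N$. We shorten $t_0$, depending only on $b$ and $K$, so that
\[
t_0\le\frac1{10C_0},\qquad t_0\sup|E_i^N|\le1.
\]
Then $e^{\lambda t_0}\le N^{1/10}$. By \eqref{avg2} and \eqref{GN}, the norm of $\jb{D_v}^{-1}\Gamma_i^N$ in $L^2_tH^{1/2}_xL^2_v$ is at most $CN^{1/10}(\log N)^{1/2}$. The function $(\Pi_{2N}-\Pi_N)\Gamma_i=(\Pi_{2N}-\Pi_N)\Gamma_i^{4N}$ has spectrum where $|\xi|\ge N/2$ or $|\eta|\ge N/2$. Summing over $N,2N,4N,\dots$ gives
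\begin{equation}\label{error}
\|\jb{D_v}^{-1}(\Gamma_i-\Gamma_i^N)\|_{L^2((0,t_0)\times\T^3\times\R^3)}\le CN^{-1/3}.
\end{equation}

For a function $G(u)$, define
\[
\cC_G\psi(v)=\iint|(v-u)\cdot\omega|\,G(u)\{\psi(v')+\psi(u')-\psi(v)-\psi(u)\}\,d\omega du.
\]
The weak form of the collision operator gives
\begin{equation}\label{dual}
\int\{Q(F_1,F_1)-Q(F_2,F_2)\}\psi\,dv=\int(F_1-F_2)\,\cC_{(F_1+F_2)/2}\psi\,dv.
\end{equation}
By \eqref{sigma}, $\cC_G\psi=\int a[\psi](v,u)G(u)\,du-\nu(G)\psi$, where
\[
a[\psi](v,u)=|v-u|\int_{\Sp}\psi\Big(\frac{v+u}2+\frac{|v-u|}2\sigma\Big)d\sigma-2\pi|v-u|\psi(u).
\]
Write $\|\psi\|_{(\beta)}=\|e^{-\beta|v|^2}\psi\|$. For functions of $(v,u)$, use the weight $e^{-\beta(|v|^2+|u|^2)}$ instead. The next lemma is a form of the smoothing property of the gain term \cite{Lions}.

\begin{lemma}\label{lem-wave}
For $0<\beta<\beta'$ and $a=a[\psi]$,
\[
\|(a,\nabla_va)\|_{(\beta')}\le C_{\beta,\beta'}\|\psi\|_{(\beta)},\qquad
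\|(\nabla_ua,\nabla_v\nabla_ua)\|_{(\beta')}\le C_{\beta,\beta'}\|(\psi,\nabla_v\psi)\|_{(\beta)}.
\]
\end{lemma}

\begin{proof}
On the ball $|v|^2+|u|^2<R^2$, the function $a$ depends only on the values of $\psi$ in $B_R$. We may therefore cut $\psi$ off smoothly so that it is supported in $B_{R+1}$. By Kirchhoff's formula, the first term of $a$ is $8\pi\,\mathcal U(\frac{|v-u|}2,\frac{v+u}2)$, where $\mathcal U(r)=|D|^{-1}\sin(r|D|)\psi$. By Plancherel's theorem, $\|\mathcal U(r)\|\le r\|\psi\|$. Likewise, the first and second derivatives of $\mathcal U$ in all variables have $L^2(\R^3)$ norms at most $C\|\psi\|$ and $C\|\nabla\psi\|$, respectively. Use $(v+u)/2$ and $v-u$ as variables. The only singular factor in the second derivatives of $a$ is $|v-u|^{-1}$, which is locally square integrable. This gives the unweighted estimates on the ball, with a constant $CR^3$. Multiply by $e^{-\beta'(R-1)^2}$ and sum over $R\in\mathbb N$.
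\end{proof}

From now on $G=m^2(\Gamma_1^N+\Gamma_2^N)/2$. Call $\zeta(x,v)$ \emph{admissible} if it is smooth, bounded with all its derivatives, and $\|(\zeta,\nabla\zeta)\|_{(b/2)}\le1$.

\begin{proposition}\label{prop-adj}
Let $0<t_1\le t_0$ and let $\zeta$ be admissible. The problem $\cT_1\psi+\cC_G\psi=0$, $\psi(t_1)=\zeta$, has a locally Lipschitz solution on $[0,t_1]$, with $|\psi|+|\nabla\psi|\le C_Ne^{b|v|^2/4}$. It satisfies
\[
\int_0^{t_1}e^{-2\lambda(t_1-t)}\|(\psi,\nabla\psi)(t)\|_{(5b)}^2\,dt\le C,
\]
with $C$ independent of $N$, $t_1$ and $\zeta$.
\end{proposition}

\begin{proof}
Make the change $(t,v)\mapsto(t_1-t,-v)$ in all the functions. It preserves \eqref{EN} and \eqref{GN}, and the problem becomes
\[
\cT_1\psi+\nu\psi=W,\qquad\psi(0)=\zeta,\qquad\nu=\nu(G),\quad W=\int a[\psi]G\,du.
\]
Note that $\nabla\cT_1=(\cT_1+\cA)\nabla$ for a matrix $\cA$ with $|\cA|\le1+|\nabla E_1^N|$.

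\smallskip
\emph{Step 1. Existence and the $L^2$ bound.}
Let $\varpi=\exp\{At+(1+t)b|v|^2/8\}$. We have $\nabla\cC_G\psi=\cC_G\nabla\psi+\cC_{\nabla G}\psi$ and $|v'|^2,|u'|^2\le|v|^2+|u|^2$. Hence $|\psi|+|\nabla\psi|\le\varpi$ implies $|\cC_G\psi|+|\nabla\cC_G\psi|\le C_N\jb v\varpi$. On the other hand, $\inf\cT_1\varpi/(\jb v\varpi)\to\infty$ as $A\to\infty$. For large $A$, Picard iteration therefore converges in the norm $\sup\varpi^{-1}(|\psi|+|\nabla\psi|)$.

Next let $\varpi=\exp\{-(1+t)b|v|^2/2\}$. Then $|G(u)|\le C\varpi(u)^2$, and $\varpi(v)\varpi(u)$ is invariant under collisions. The Cauchy-Schwarz inequality and the collisional symmetries give
\[
\Big|\int\varpi^2\psi\,\cC_G\psi\,dv\Big|\le C\iint|v-u|\varpi(u)^2\varpi(v)^2\psi(v)^2\,dudv\le C\int\jb v\varpi^2\psi^2dv.
\]
Thus $\frac d{dt}\|\varpi\psi\|^2+b\||v|\varpi\psi\|^2\le C\|\jb v^{1/2}\varpi\psi\|^2$. Gronwall's inequality and Lemma \ref{lem-wave} yield
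\begin{equation}\label{L2}
\|\psi(t)\|_{(b)}+\|W(t)\|_{(2b)}\le C.
\end{equation}
It remains to bound the finite quantity $\fn=\nn{e^{-5b|v|^2}(\psi,\nabla\psi)}$.

For $R\ge1$, let $\chi_R(v)$ be a standard cutoff, equal to one on $B_{R+1}$ and supported in $B_{R+2}$. Velocities change by at most one along characteristics. So multiplying the datum and the source of a transport equation by $\chi_R$ does not change its solution for $v\in B_R$. We write $A_R$ for any bound of the form
\[
Ce^{9bR^2/2+CR}(1+\fn)^{1/2}.
\]

\smallskip
\emph{Step 2. Averaging in $u$.}
For a kernel $c(t,x,v,u)$, put $W_i[c]=\int c\,\Gamma_i^N(t,x,u)m(u)\,du$ and $\widetilde\cT_i=\partial_t+u\cdot\nabla_x+E_i^N\cdot\nabla_u$. The projection $P_L$ acts on $v$, which is a parameter for $\widetilde\cT_i$. For each $v$, apply \eqref{avg2} in the variables $(t,x,u)$ to $g=\Gamma_i^NP_Lc$. Use \eqref{GN} and $m\in H^1$, and integrate in $v$. This gives
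\begin{equation}\label{kernel}
\nn{P_LW_i[c]}_{1/2}^2\le C\big(\|P_Lc(0)\|^2+\lambda\nn{P_Lc}^2+\nn{P_Lc}\nn{P_L\widetilde\cT_ic}\big).
\end{equation}

\smallskip
\emph{Step 3. The gain term.}
We have $\chi_RW=\frac12\sum_iW_i[c]$ with $c=\chi_R(v)m(u)a[\psi]$, and
\[
\widetilde\cT_ic=\chi_Rm\big\{a[\partial_t\psi]+u\cdot a[\nabla_x\psi]+E_i^N\cdot(\nabla_u-20bu)a[\psi]\big\}.
\]
The equation and \eqref{L2} give $\nn{e^{-6b|v|^2}\partial_t\psi}\le C(1+\fn)$. Lemma \ref{lem-wave}, with $(\beta,\beta')=(b,2b)$ and $(6b,7b)$, then shows that
\[
\sup_t\|(c,\nabla_vc)(t)\|\le Ce^{2b(R+2)^2},\qquad\nn{\widetilde\cT_ic}_{H^1_v}\le Ce^{7b(R+2)^2}(1+\fn).
\]
So the right side of \eqref{kernel} is at most $L^{-2}\lambda A_R^2$. Therefore
\begin{equation}\label{gain}
\sum_LL^{1/2}\nn{P_L(\chi_RW)}_{1/2}\le\lambda^{1/2}A_R,\qquad\nn{\chi_RW}_{H^1_v}\le A_R.
\end{equation}
For $s\in[0,t_1]$, let $\Xi_s$ solve the equation without damping and with the source stopped at time $s$:
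\[
\cT_1\Xi_s=\mathbf 1_{t<s}W,\qquad\Xi_s(0)=\zeta.
\]
Replace $(\zeta,W)$ by $(\chi_R\zeta,\chi_RW)$, and apply \eqref{avg} to the solution and its gradient. The derivative $\nabla_x(\chi_RW)$ is treated as the term in divergence form, and the other sources as $S$. By \eqref{gain},
\begin{equation}\label{Xi}
\nn{\mathbf 1_{B_R}(\Xi_s,\nabla\Xi_s)}\le A_R\quad\text{uniformly in }s.
\end{equation}

\smallskip
\emph{Step 4. The loss term.}
Let $H_s$ solve $(\cT_1+\cA)H_s=\Xi_s\nabla\nu$ with $H_s(0)=0$. This time set
\[
c=2\pi\chi_R(v)|v-u|m(u)\Xi_s(t,x,v),\qquad\widetilde W=\chi_R\Xi_s\nu=\frac12\sum_iW_i[c].
\]
By \eqref{Xi} with $R+2$ in place of $R$, the equation for $\Xi_s$, and \eqref{L2},
\[
\|(c,\nabla_vc)(0)\|+\nn{(c,\nabla_xc,\nabla_vc,\widetilde\cT_ic)}\le A_R.
\]
We use \eqref{kernel} for $L\le N$. The Cauchy-Schwarz inequality in $L$ gives
\[
\sum_{L\le N}L^{1/2}\nn{P_L\widetilde W}_{1/2}\le\lambda^{1/2}A_R+C(\log N)^{1/2}\sum_i\nn c_{H^1_v}^{1/2}\nn{\widetilde\cT_ic}^{1/2}\le\lambda^{1/2}A_R.
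\]
For the remaining frequencies, put $P_{>N}=\sum_{L>N}P_L$. By \eqref{GN},
\[
\nn{P_{>N}\nabla_x\widetilde W}\le C\nn{\nabla_xc}+CN\nn{P_{>N}c}\le A_R.
\]
Now $\chi_R\Xi_s\nabla_x\nu=\nabla_x\widetilde W-\chi_R\nu\nabla_x\Xi_s$, while $|\nu|\le C\jb v$ and $|\nabla_v\nu|\le C$. Apply \eqref{avg}, with $\nabla_x(1-P_{>N})\widetilde W$ as the term in divergence form and everything else as $S$. We obtain
\begin{equation}\label{H}
\nn{\mathbf 1_{B_R}H_s}\le A_R\quad\text{uniformly in }s.
\end{equation}

\smallskip
\emph{Step 5. Restoring the damping.}
Fix $t$ and $z=(x,v)$. Write $f^\sharp(s)=f(s,Z(s;t,z))$, where $Z$ is the flow of $E_1^N$, and put $D(s)=\exp(-\int_s^t\nu^\sharp)$. Then
\begin{equation}\label{duhamel}
\psi(t,z)=D(0)\zeta(Z(0))+\int_0^tD(s)W^\sharp(s)\,ds.
\end{equation}
For $s\le t$ let $p(s)=\zeta(Z(0))+\int_0^sW^\sharp$. Solving the equations for $\Xi_s$ and $H_s$ along characteristics gives
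\[
\Xi_s(t,z)=p(s),\qquad H_s(t,z)=\int_0^tp(\min\{s,\sigma\})\nabla_z\nu^\sharp(\sigma)\,d\sigma.
\]
Hence $J_s=(\nabla\Xi_s-H_s)(t,z)$ satisfies
\[
J_0=\nabla_z[\zeta(Z(0))]-\zeta(Z(0))\int_0^t\nabla_z\nu^\sharp,\qquad
\partial_sJ_s=\nabla_zW^\sharp(s)-W^\sharp(s)\int_s^t\nabla_z\nu^\sharp.
\]
Differentiate \eqref{duhamel} in $z$, and then integrate by parts in $s$:
\[
\nabla\psi(t,z)=D(0)J_0+\int_0^tD(s)\partial_sJ_s\,ds=J_t-\int_0^t\nu^\sharp(s)D(s)J_s\,ds.
\]
Here $J_t=(\nabla\Xi_{t_1}-H_{t_1})(t,z)$ and $|\nu^\sharp D|\le Ce^{C\jb v}$. Minkowski's inequality, \eqref{Xi} and \eqref{H} now give $\nn{\mathbf 1_{B_R}\nabla\psi}\le A_R$. Multiply by $e^{-5b(R-1)^2}$ and sum over $R\in\mathbb N$. Together with \eqref{L2}, this yields $\fn\le C(1+\fn)^{1/2}$, so $\fn\le C$.
\end{proof}

\subsection{Uniqueness}
\begin{proof}[Proof of Theorem \ref{Thm2}]
Existence follows from Proposition \ref{prop-local} with $\alpha<\alpha_0$. Let $F_1,F_2$ be as above, with the same datum. Put $f=F_1-F_2$ and
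\[
d(t)=\sup\Big\{\iint f(t)\zeta\,dxdv:\ \zeta\text{ admissible}\Big\}.
\]
This function is bounded and lower semicontinuous. Taking $\zeta$ independent of $v$ and using \eqref{stab}, we find $\|(E_1-E_2)(t)\|\le Cd(t)$. Test the equation for $f$ with the function $\psi$ of Proposition \ref{prop-adj}. By \eqref{dual},
\[
\iint f(t_1)\zeta=\int_0^{t_1}\!\!\iint\Big\{F_2(E_1-E_2)\cdot\nabla_v\psi+f(E_1-E_1^N)\cdot\nabla_v\psi+f\,\cC_{(F_1+F_2)/2-G}\psi\Big\}.
\]
The integral in $v$ of the last term equals $\frac12\sum_i\int(\Gamma_i-\Gamma_i^N)(u)h(u)\,du$, where
\[
h(u)=m(u)^2\int f(v)\big\{a[\psi](v,u)-2\pi|v-u|\psi(v)\big\}dv.
\]
Since $|f|\le Km^3$, Lemma \ref{lem-wave} gives $\|h\|_{L^2_xH^1_u}\le C\|(\psi,\nabla\psi)\|_{(5b)}$. We now use \eqref{EN}, \eqref{error}, Proposition \ref{prop-adj} and the Cauchy-Schwarz inequality in time. Taking the supremum over $\zeta$, we arrive at
\[
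e^{-\lambda t_1}d(t_1)\le C\Big(\int_0^{t_1}e^{-2\lambda t}d(t)^2dt\Big)^{1/2}+CN^{-1/3},\qquad0<t_1\le t_0.
\]
Gronwall's inequality gives $d(t)\le CN^{-1/3}e^{\lambda t}\le CN^{-1/3+1/10}$. Letting $N\to\infty$ shows that $F_1=F_2$ on $[0,t_0]$. As $t_0$ depends only on $b$ and $K$, finitely many steps cover $[0,T]$.

The time $\tau$ in Proposition \ref{prop-local} does not depend on the derivatives of the datum. By uniqueness, the regularity claim follows by applying that proposition finitely many times. For $\ell\ge2$, the equation then shows that $F$ is $C^1$ in $(t,x,v)$.
\end{proof}

\begin{remark}\rm
The uniqueness proof uses the field equation only through the boundedness of $E$, the estimate \eqref{loglip}, and $\|E_1-E_2\|\le C\|\rho_1-\rho_2\|_{H^{-1}}$. It therefore also gives uniqueness of bounded solutions for the electronic system, in which $-\Delta\phi=\rho-1$.
\end{remark}

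\section{Bounded solutions near a Maxwellian}\label{sec-near}

Fix a Maxwellian $\mu_*$ with parameters $(U_*,\theta_*)$, and fix $\alpha<1/(2\theta_*)$. In this section $\mu$ is a Maxwellian with parameters in a small fixed neighborhood of $(U_*,\theta_*)$. Constants may depend on $\mu_*$ and $\alpha$. If $F$ is a bounded solution, then $g=F-\mu$ satisfies
\begin{equation}\label{pert}
(\cT_E+\nu(F))g=\cK g+Q^+(g,g)-E\cdot\nabla_v\mu.
\end{equation}

\begin{lemma}\label{lem-pert}
Let $F$ be a bounded solution on $I=[s,s+T]$ with $\sup_I\|F\|_w\le K$.
\begin{enumerate}
\item[(i)] We have $\sup_I\|g\|_w\le C_{K,T}\|g(s)\|_w$.
\item[(ii)] There are $r_0,\nu_1,C>0$, independent of $K$ and $I$, with the following property. If $\Phi\le r_0$ in \eqref{weight} and $\sup_I\|g\|_Y\le r\le r_0$, then
\[
\|g(t)\|_w\le2e^{-\nu_1(t-s)}\|g(s)\|_w+Cr,\qquad t\in I.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
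By \eqref{Qbound}, \eqref{Kbound} and \eqref{field}, the right side of \eqref{pert} is bounded in $L^\infty_w$ by $C_K\|g\|_w$. Since $\nu(F)\ge0$, part (i) follows from \eqref{weight} and Gronwall's inequality.

For (ii), take $r_0$ small. Then $e^{C\Phi}\le2$, $\rho\le2$, and $\nu(F)\ge\nu(\mu)-C\jb vr\ge2\nu_1$ for some $\nu_1>0$. The right side of \eqref{pert} is now bounded by $(\eta+Cr_0)\|g\|_w+C_\eta r$. With $\eta$ and $r_0$ small enough,
\[
\|g(t)\|_w\le2e^{-2\nu_1(t-s)}\|g(s)\|_w+\int_s^te^{-2\nu_1(t-\sigma)}\big(\nu_1\|g(\sigma)\|_w+Cr\big)d\sigma.
\]
Gronwall's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem-liouville}
Let $h\in L^\infty((-\infty,0);L^\infty_w)$ solve the linearized system
\begin{equation}\label{linear}
\partial_th+v\cdot\nabla_xh+\cL h=\nabla\varphi\cdot\nabla_v\mu,\qquad(1-\Delta)\varphi=\int h\,dv,
\end{equation}
and suppose that $\iint(1,v,|v|^2)h\,dxdv=0$. Then $h=0$.
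\end{lemma}

\begin{proof}
We first improve the decay in $v$. Choose $\alpha'$ with $\max\{\alpha,1/(4\theta)\}<\alpha'<1/(2\theta)$. Let $\mathcal J$ be the inverse of $\partial_t+v\cdot\nabla_x+\nu(\mu)$, obtained by integrating from $t=-\infty$. Then
\[
h=\mathcal J(\mathbf 1_{|v|>R}\cK h)+\mathcal J(\mathbf 1_{|v|\le R}\cK h+\nabla\varphi\cdot\nabla_v\mu).
\]
The last term is bounded in $L^\infty_{w_{\alpha'}}$. By \eqref{Kbound}, for large $R$ the operator $\mathcal J\mathbf 1_{|v|>R}\cK$ is a contraction in both $L^\infty_tL^\infty_{w_\alpha}$ and $L^\infty_tL^\infty_{w_{\alpha'}}$. Hence $h$ belongs to the second space.

In particular, each spatial Fourier coefficient $h_\xi(t)$ is bounded and Lipschitz with values in $L^2(\mu^{-1})$. Put $\rho_\xi=\int h_\xi\,dv$ and
\[
e_\xi=\|h_\xi\|^2_{L^2(\mu^{-1})}+\frac{|\rho_\xi|^2}{\theta(1+|\xi|^2)}.
\]
From \eqref{linear}, the continuity equation and \eqref{gap}, we get $e_\xi'\le-2c\|(\mathbf I-\mathbf P)h_\xi\|^2_{L^2(\mu^{-1})}$. As $e_\xi$ is bounded, the right side is integrable on $(-\infty,0)$. The range of $\mathbf P$ has finite dimension. So a subsequence of the translates $h_\xi(\cdot-n)$ converges in $L^2((-1,0);L^2(\mu^{-1}))$ to a function
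\[
\big(a(t)+b(t)\cdot\tilde v+c(t)|\tilde v|^2\big)\mu,\qquad\tilde v=v-U.
\]
Passing to the limit in \eqref{linear}, we find
\[
(\partial_t+i\xi\cdot U+i\xi\cdot\tilde v)(a+b\cdot\tilde v+c|\tilde v|^2)+i\xi\cdot\tilde v\,\frac{a+3\theta c}{\theta(1+|\xi|^2)}=0.
\]
For $\xi\ne0$, the terms of degree three, two and one in $\tilde v$ give successively $c=0$, $b=0$ and $a=0$. For $\xi=0$, the hypothesis says that $\mathbf Ph_0=0$. In both cases $\liminf_{t\to-\infty}e_\xi=0$. Since $e_\xi$ is nonnegative and nonincreasing, it vanishes identically.
\end{proof}

\begin{proposition}\label{prop-half}
There are $\delta,T_*>0$ with the following property. Let $F$ be a bounded solution on $[t-T_*,t]$. Suppose that its associated Maxwellian $\mu$ satisfies $|U-U_*|+|\theta-\theta_*|\le\delta$, and that $\sup_{[t-T_*,t]}\|F-\mu\|_w\le\delta$. Then
\[
\|F(t)-\mu\|_w\le\frac12\sup_{[t-T_*,t]}\|F-\mu\|_w.
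\]
\end{proposition}

\begin{proof}
Otherwise there are solutions $F_n$ on $[-n,0]$, with associated Maxwellians $\mu_n\to\mu_*$, such that
\[
0<\delta_n:=\sup_{[-n,0]}\|F_n-\mu_n\|_w\to0,\qquad\|F_n(0)-\mu_n\|_w>\delta_n/2.
\]
Let $h_n=(F_n-\mu_n)/\delta_n$. By \eqref{field}, the quantities $\|\phi_n\|_{W^{2,5}}$ and $\|\partial_t\phi_n\|_{L^\infty}$ are $O(\delta_n)$. By \eqref{pert},
\[
(\cT_{E_n}+\nu(F_n))h_n=S_n:=\cK_nh_n+\delta_nQ^+(h_n,h_n)-\delta_n^{-1}E_n\cdot\nabla_v\mu_n,
\]
where $\cK_n$ is the operator $\cK$ for $\mu_n$. Along a subsequence, $h_n$ converges weakly-$*$ to a solution $h$ of \eqref{linear} on $(-\infty,0)$, with $\mu=\mu_*$. The field energy
\[
\int(|\nabla\phi_n|^2+2\phi_ne^{\phi_n})\,dx=\int\big(|\nabla\phi_n|^2+2(\phi_ne^{\phi_n}-e^{\phi_n}+1)\big)dx
\]
is $O(\delta_n^2)$. So the conservation laws give $\iint(1,v,|v|^2)h=0$, and $h=0$ by Lemma \ref{lem-liouville}.

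Fix $T>0$. By Lemma \ref{lem-compact} and \eqref{field}, $S_n\to0$ in $L^5((-2T,0)\times\T^3;L^\infty(B_R))$ for every $R$. Apply Lemma \ref{lem-compare} on $[-2T,0]$ with $g_*=0$ and $\nu_*=\nu(\mu_*)\ge\nu_0$. It gives $\|h_n\|_Y\le Ce^{-\nu_0T}+o(1)$ on $[-T,0]$. On this interval $\Phi=O(\delta_n)$, so Lemma \ref{lem-pert}(ii) yields
\[
\|h_n(0)\|_w\le2e^{-\nu_1T}+Ce^{-\nu_0T}+o(1),
\]
with $C$ independent of $T$. For large $T$ this contradicts $\|h_n(0)\|_w>1/2$.
\end{proof}

\section{Global existence and exponential decay}\label{sec-global}

We use two known facts about the spatially homogeneous hard-sphere Boltzmann equation. Let $F_0^*(v)$ satisfy \eqref{data}, and let $F^*(t,v)$ be its global solution conserving mass, momentum and energy.
\begin{enumerate}
\item[(H1)] There are $K_*,\alpha_1>0$ such that $F^*(t,v)\le K_*e^{-\alpha_1|v|^2}$ for all $t\ge0$ (Gamba-Panferov-Villani \cite{GPV}).
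\item[(H2)] As $t\to\infty$, $F^*(t)$ converges in $L^1(\R^3)$ to the associated Maxwellian $\mu_*$ (see Mouhot \cite{Mouhot}).
\end{enumerate}
The function $F^*$ is a global bounded solution of \eqref{ivpb} with $\phi=0$. Since it is bounded and has unit mass, $\nu(F^*)\ge\nu_0>0$ uniformly in $(t,v)$.

\begin{proof}[Proof of Theorem \ref{Thm1}]
Uniqueness and the conservation laws have already been proved. Suppose that the remaining assertions fail for some $M,\alpha_0$. Then there are data $F_0^n$ satisfying \eqref{data} and \eqref{small} with $\varepsilon=1/n$, for which the conclusion is false with $\alpha=\kappa=1/n$ and $C=n$. Along a subsequence, $F_0^n$ converges weakly-$*$ to some $F_0^*$. This limit satisfies \eqref{data}, and by \eqref{small} it does not depend on $x$.

Let $F^*$ and $\mu_*$ be as above, and fix $\alpha<\min\{\alpha_0,\alpha_1,1/(2\theta_*)\}$. By Lemma \ref{lem-ell}, the initial potentials tend to zero in $C^1$. So the Maxwellians $\mu_n$ associated with $F_0^n$ converge to $\mu_*$. Let $F^n$ be the solution with datum $F_0^n$. We show that, for large $n$, it is global and decays with constants independent of $n$. This will be a contradiction.

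\smallskip
\emph{Step 1. Existence on any finite interval.}
Suppose that, for large $n$, the solutions $F^n$ exist on $[0,T]$ and satisfy some bound $\|F^n\|_w\le K'$. By Lemmas \ref{lem-compact} and \ref{lem-ell}, every weak-$*$ limit point is a bounded solution with datum $F_0^*$. By Theorem \ref{Thm2} it equals $F^*$. Hence $\rho_n\to1$ and $j_n\to U_*$ in $L^5((0,T)\times\T^3)$. By \eqref{field},
\[
\|\nabla E_n\|_{L^5_{t,x}}+\int_0^T\|\partial_t\phi_n\|_{L^\infty}dt\to0.
\]
It follows that $\phi_n\to0$ uniformly. The bound in $W^{2,5}$ then gives $E_n\to0$ uniformly. Thus $\Phi\to0$ on $[0,T]$. Apply Lemma \ref{lem-compare} with $\nu_n=\nu(F^n)$ and $S_n=Q^+(F^n,F^n)$; its hypotheses hold by Lemmas \ref{lem-Q} and \ref{lem-compact}. We get
\begin{equation}\label{close}
\|F^n(t)-F^*(t)\|_Y\le C_1e^{-\nu_0t}+o(1)\quad\text{uniformly on }[0,T].
\end{equation}
The constant $C_1$ is independent of $T$ and $K'$. By (H1), $\|F^n(t)\|_Y\le C_2$ for large $n$, with $C_2$ also independent of $T$ and $K'$. Now \eqref{weight} and \eqref{Qbound} give the linear inequality
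\[
\|F^n(t)\|_w\le2\|F_0^n\|_w+CC_2\int_0^t\|F^n(s)\|_w\,ds.
\]
Therefore, for large $n$,
\begin{equation}\label{improved}
\|F^n(t)\|_w\le C_3e^{C_3t}\quad\text{on }[0,T],
\end{equation}
where $C_3$ is independent of $T$ and $K'$.

Given $T$, let $\tau$ and $K'$ be provided by Proposition \ref{prop-local} for $K=C_3e^{C_3T}$. Suppose that \eqref{improved} holds on $[0,l\tau]$ for large $n$, where $l\tau\le T$. The solutions then extend to $[0,(l+1)\tau]$ with the bound $\max\{K,K'\}$. The argument above restores \eqref{improved} on this longer interval, for larger $n$. After finitely many steps we conclude that, for every $T$, the solutions exist on $[0,T]$ for large $n$, with \eqref{close}, \eqref{improved} and $\Phi\to0$.

\smallskip
\emph{Step 2. Entering a small neighborhood of the Maxwellian.}
By (H1), (H2) and the choice of $\alpha$,
\[
r(t):=C_1e^{-\nu_0t}+\sup_{s\ge t}|F^*(s)-\mu_*|_Y
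\]
decreases to zero. Put $g_n=F^n-\mu_n$. By \eqref{close}, $\|g_n(t)\|_Y\le r(t)+o(1)$ on bounded intervals. Choose $T_0$ with $r(T_0)\le r_0/2$. Lemma \ref{lem-pert}(ii), started at $T_0$, and \eqref{improved} give a constant $K_0$ such that
\[
\limsup_{n\to\infty}\|g_n(t)\|_w\le K_0\quad\text{for every }t\ge T_0.
\]
Starting the same lemma at any $T_1\ge T_0$, we obtain
\[
\|g_n(t)\|_w\le2K_0e^{-\nu_1(t-T_1)}+Cr(T_1)+o(1),
\]
uniformly for $t\ge T_1$ in bounded intervals. Let $\delta,T_*$ be as in Proposition \ref{prop-half}. Given $\delta_1>0$, choose $T_1$ and then $T_2$ large. For all large $n$,
\begin{equation}\label{enter}
\|g_n(t)\|_w\le\delta_1\quad\text{on }[T_2,T_2+T_*].
\end{equation}

\smallskip
\emph{Step 3. Continuation and decay.}
By Proposition \ref{prop-local} and Lemma \ref{lem-pert}(i), there are $\tau>0$ and $C_4\ge1$, independent of $n$, with the following property. If $\|g_n(t_1)\|_w\le\delta$, the solution extends to $[t_1,t_1+\tau]$, and $\|g_n\|_w\le C_4\|g_n(t_1)\|_w$ there. Take $\delta_1=\delta/C_4$ in \eqref{enter}.

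Suppose that $\|g_n\|_w\le\delta_1$ on $[T_2,t_1]$ for some $t_1\ge T_2+T_*$. Then $\|g_n\|_w\le\delta$ on $[T_2,t_1+\tau]$. By Proposition \ref{prop-half},
\begin{equation}\label{halving}
\|g_n(t)\|_w\le\frac12\sup_{[t-T_*,t]}\|g_n\|_w\quad\text{for }T_2+T_*\le t\le t_1+\tau.
\end{equation}
Together with \eqref{enter}, this gives $\|g_n\|_w\le\delta_1$ on $[T_2,t_1+\tau]$. By induction the solution is global, and \eqref{halving} holds for all $t\ge T_2+T_*$. Hence
\[
\|g_n(t)\|_w\le2\delta_1\,2^{-(t-T_2)/T_*},\qquad t\ge T_2.
\]
On $[0,T_2]$ we have \eqref{improved}, and the potential is controlled by \eqref{field}. So the conclusion of the theorem holds for $F_0^n$ with constants $\alpha,\kappa,C$ independent of $n$. For large $n$ this contradicts the choice of $F_0^n$.
\end{proof}

\end{document}
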